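# Third-order Analysis of Resource Conversion at Resonance and at Zero Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many copies of a target resource can be made from $n$ copies of a source. The resources are pairs of distributions under stochastic maps, or pure entangled states under local operations and classical communication (LOCC). Known expansions identify no finite-blocklength loss in two cases: at *resonance*, where the second-order loss vanishes, and at zero error. We treat both. At resonance, the loss is governed by a difference of skewnesses. If this difference is positive, total variation error $\epsilon\le n^{-1/2}$ costs an explicit multiple of $\log\frac{1}{\epsilon\sqrt n}$ copies throughout the moderate deviations regime. If it is negative, a bounded number of copies buys an exponentially small error. At zero error, we show that the yield is within a constant of $n$ times the minimum Rényi ratio, and we compute the constant for regular non-lattice pairs. In particular, Rényi dominance is equivalent to Blackwell dominance with a bounded number of extra samples.

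## I. Introduction

Given $n$ copies of a source resource and a tolerance $\epsilon$, let $m^*(n,\epsilon)$ be the largest number of copies of a target that the permitted operations can produce. This quantity compares statistical experiments [2], pure entangled states [3], and energy-incoherent states under thermal operations [4]. It has been studied with $\epsilon$ fixed (the central limit theorem, or CLT, regime), with $\epsilon$ decaying sub-exponentially (moderate deviations, MD), with $\epsilon$ decaying exponentially (large deviations, LD), and with $\epsilon=0$.

### A. Literature Review

Let $D_1,V_1$ and $D_2,V_2$ be the means and variances of the information densities of the source and the target. The first-order rate is $R=D_1/D_2$ [5], [6]. Kumagai and Hayashi [7] and Chubb *et al.* [8] find the $\sqrt n$ term in the CLT regime. In the MD regime, Chubb *et al.* [9] show that

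$$m^*(n,\epsilon_n)=nR-\frac{|\sqrt{V_1}-\sqrt{RV_2}|+o(1)}{D_2}\sqrt{2n\log\tfrac1{\epsilon_n}}.\tag{1}$$

The second-order coefficient vanishes when

$$V_1/D_1=V_2/D_2.\tag{2}$$

Korzekwa *et al.* [10] call this condition resonance and propose it as a way to suppress irreversibility. However, (1) gives neither the order nor the coefficient of the loss that remains. Lipka-Bartosik *et al.* [11] treat total variation error in all four regimes and allow non-commuting sources. Their MD expansion has the same remainder as (1), and their LD result has remainder $o(n)$.

For exact conversion, Jensen [12] and Mu *et al.* [13] show that

$$m^*(n,0)=nR_0-o(n),\tag{3}$$

where $R_0$ is a minimum ratio of Rényi entropies or divergences. Aubrun and Nechita [14] earlier applied LD methods to such questions, and [15] treats more than two hypotheses. Mu *et al.* also bound the number of samples that suffices when the Rényi inequalities hold with a margin, but their bound diverges as the margin vanishes. To our knowledge, the order of the remainder in (3) has not been determined. Recent work on neighboring problems includes [16], [17].

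Our method comes from channel coding. Yavas, Kostina, and Effros [1] replace the Berry–Esseen approximation of a quantile with an inverted Cramér–Petrov expansion and combine it with strong LD estimates. This exposes a skewness term proportional to $Q^{-1}(\epsilon)^2$ for every sub-exponential error sequence. In channel coding, that term corrects the dispersion. In resonant conversion, the dispersions cancel and it becomes the leading loss.

### B. Contributions of This Work

- We determine the third-order term at resonance, uniformly over the CLT and MD regimes (Theorem 1). We also find the leading loss when the skewnesses match too (Theorem 2).
- We extend these results to infidelity, with a gap of order at most $\log n$ (Theorem 3).
- We replace $o(n)$ in (3) by $O(1)$ (Theorem 4) and identify the constant for regular non-lattice pairs (Theorem 5).
- For pairs of distributions, we give one single-letter approximation that is accurate to a bounded number of copies in all regimes (Theorem 6).

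| Result | Regime | Remainder in $m^*$ |
|---|---|---|
| [7], [8], [11] | CLT | $o(\sqrt n)$ |
| [9], [11] | MD | $o(\sqrt{n\log(1/\epsilon)})$ |
| Theorem 1 | CLT + MD, at resonance | $O(1+n^{-1/2}\log^{3/2}(1/\epsilon))$ |
| [11]–[13] | Zero error | $o(n)$ |
| Theorem 4 | Zero error | $O(1)$ |

Section II gives the definitions, and Section III states the results. Sections IV and V and the appendices contain the proofs.

## II. Notation and Preliminaries

### A. Notation

Logarithms are natural, and $x^+=\max\{x,0\}$. The variable $N$ is standard Gaussian, with density $\varphi$ and distribution function $\Phi=1-Q$. The variable $\xi$ is exponential with mean 1 and independent of everything else. We write $p^n$ for a product distribution and $\mathrm{TV}(p,p')=\frac12\sum|p-p'|$. Constants depend only on the source, the target, and any parameter declared fixed. In proofs, $n$ is sufficiently large.

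### B. Conversion Models

Index 1 denotes the source and index 2 the target. All $p_i$ and $q_i$ are strictly positive distributions on finite sets. Let $\tilde p$ be a distribution on the alphabet of $p_2^m$.

**Model D (dichotomies).** We call $\tilde p$ *reachable* if a stochastic map sends $p_1^n$ to $\tilde p$ and $q_1^n$ to $q_2^m$. When the $q_i$ are Gibbs distributions, this describes thermal operations on energy-incoherent states [4].

**Model E (entanglement).** We call $\tilde p$ *reachable* if it majorizes $p_1^n$ after padding with zeros. When the $p_i$ are vectors of Schmidt coefficients, this describes LOCC [3].

Let $\epsilon^*(n,m)$ be the minimum of $\mathrm{TV}(\tilde p,p_2^m)$ over reachable $\tilde p$, and let $m^*(n,\epsilon)=\max\{m:\epsilon^*(n,m)\le\epsilon\}$. Define $m_F^*(n,\epsilon)$ in the same way using the infidelity $1-(\sum\sqrt{\tilde p\,p_2^m})^2$. In Model E, the minimum infidelity equals the optimal LOCC infidelity [18]. Marginalization shows that both minimum errors are nondecreasing in $m$.

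### C. Definitions Related to Information Density

Under $p_i$, let $X_i=\log(p_i/q_i)$ in Model D and $X_i=-\log p_i$ in Model E. Let $D_i$, $V_i$, $T_i$ be its mean, variance, and third central moment. We assume $V_i>0$, which excludes only $p_i=q_i$ in Model D and uniform $p_i$ in Model E. Define

$$\Lambda_i(s)=\log\mathbb E e^{sX_i},\qquad d_i(s)=\frac{\Lambda_i(s)}{s},\qquad \rho(s)=\frac{\Lambda_1(s)}{\Lambda_2(s)},\tag{4}$$

extended by continuity. The function $d_i$ increases from $\min X_i$ to $\max X_i$. In Model D it is the Rényi divergence of order $1+s$, which is positive for $s>-1$. In Model E it is the Rényi entropy of order $1-s$.

Let $\mathcal S=[-\infty,\infty]$ in Model D and $\mathcal S=[-\infty,1]$ in Model E. The ratio $\rho$ is positive and continuous on $\mathcal S$, and analytic at its finite points. We have

$$R=\rho(0),\qquad R_0=\min_{s\in\mathcal S}\rho(s).\tag{5}$$

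For real $\nu>0$, define the *signed root*

$$z_{i,\nu}(t)=\operatorname{sgn}(t-\nu D_i)\sqrt{2\sup_s\{st-\nu\Lambda_i(s)\}}\in[-\infty,\infty].\tag{6}$$

The *saddlepoint* at $t$ is the solution of $\nu\Lambda_i'(s)=t$. It is $+\infty$ if $t\ge\nu\max X_i$ and $-\infty$ if $t\le\nu\min X_i$. We write $I_i(s)=s\Lambda_i'(s)-\Lambda_i(s)$.

### D. A Non-asymptotic Characterization

Let $W_{i,n}$ be a sum of $n$ independent copies of $X_i$, and set

$$F_{i,n}(t)=\begin{cases}\mathbb P[W_{i,n}-\xi\le t]=\sum\min\{p_i^n,e^tq_i^n\}&\text{in Model D,}\\ \mathbb P[W_{i,n}+\xi\le t]=\sum(p_i^n-e^{-t})^+&\text{in Model E.}\end{cases}\tag{7}$$

In Model D, a bar indicates that $p_i$ and $q_i$ are exchanged. Then

$$\bar\Lambda_i(s)=\Lambda_i(-1-s),\qquad F_{i,n}(t)=e^t\bar F_{i,n}(-t).\tag{8}$$

**Lemma 1.** In both models,

$$\epsilon^*(n,m)=\sup_t\,[F_{1,n}(t)-F_{2,m}(t)].\tag{9}$$

*Proof:* See Appendix A. ∎

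This restates known results on approximate majorization [19], [20]. The exponential smoothing in (7) is from [13].

## III. Main Results

### A. Resonant Pairs

Define the *conversion skewness* $S$ and the parameter $\ell$ by

$$S=\frac16\left(\frac{T_2}{V_2}-\frac{T_1}{V_1}\right),\qquad \ell=\left(\log\frac1{\epsilon\sqrt n}\right)^+.\tag{10}$$

**Theorem 1.** Assume (2), and fix $\epsilon_0<1$. There is $\kappa>0$ such that, uniformly over $e^{-\kappa n}\le\epsilon\le\epsilon_0$,

$$m^*(n,\epsilon)=nR+\frac{2\sqrt{nV_1}}{D_2}Q^{-1}\!\left(\frac{1-\epsilon}2\right)-\frac{2S^+}{D_2}\,\ell+O\!\left(\frac{\ell^{3/2}}{\sqrt n}\right)+O(1).\tag{11}$$

If $S<0$, the term $O(\ell^{3/2}/\sqrt n)$ can be omitted.

*Proof:* Under (2), $\rho(s)=R-\frac{SV_1}{D_2}s^2+O(s^3)$. The result therefore follows from Theorem 2 below. ∎

The second term in (11) is known for fixed $\epsilon$ [11], and it is $O(1)$ for $\epsilon\le n^{-1/2}$. Exchanging the source and the target changes the sign of $S$. Thus, when $S\ne0$, resonance works in one direction only. Giving up a bounded number of copies makes the error exponentially small in one direction, but leaves it of order $n^{-1/2}$ in the other.

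### B. Refined Results for Higher-order Resonance

Condition (2) says that $\rho'(0)=0$. If $\rho$ is not constant, write

$$\rho(s)=R+\rho_js^j+O(s^{j+1}),\qquad c=\begin{cases}(-\rho_j)^+&j\text{ even,}\\|\rho_j|&j\text{ odd,}\end{cases}\tag{12}$$

where $j\ge2$ and $\rho_j\ne0$. If $\rho$ is constant, set $j=2$ and $c=\rho_j=0$. Define

$$\sigma=\sqrt{\frac{2\ell}{nV_1}},\qquad L_n(\ell)=c\,n\sigma^j,\qquad r_n(\ell)=1+n\sigma^{j+1}.\tag{13}$$

**Theorem 2.** Under the conditions of Theorem 1,

$$m^*(n,\epsilon)=nR+\frac{2\sqrt{nV_1}}{D_2}Q^{-1}\!\left(\frac{1-\epsilon}2\right)-L_n(\ell)+O(r_n(\ell)).\tag{14}$$

If $c=0$, the remainder is $O(1)$.

*Proof:* We compare the quantiles of $F_{1,n}$ and $F_{2,m}$ at each Gaussian level, with bounded error. See Section IV-B. ∎

Hence, if the first $j$ cumulants of $X_1$ and $X_2$ are proportional, the loss stays bounded as long as $\log(1/\epsilon)=O(n^{1-2/j})$.

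**Theorem 3.** Assume (2). There is $\kappa>0$ such that, uniformly over $e^{-\kappa n}\le\epsilon\le1/n$ and with $r=r_n(\log\frac1\epsilon)$,

$$L_n\!\left(\log\tfrac1{\epsilon n}\right)-O(r)\le nR-m_F^*(n,\epsilon)\le L_n\!\left(\log\tfrac1{\epsilon\sqrt n}\right)+O(r).\tag{15}$$

If $c=0$, then $m_F^*(n,\epsilon)=nR+O(1)$.

*Proof:* See Section IV-C. ∎

For $S>0$ and $\log n\ll\log(1/\epsilon)\ll n$, the loss under infidelity is therefore $(1+o(1))\frac{2S}{D_2}\log\frac1\epsilon$. This is the term missing from (1). For polynomially small $\epsilon$, the two bounds in (15) differ by a multiple of $\log n$, and we do not close this gap.

### C. Exact Conversion

The remaining results do not assume resonance.

**Theorem 4.** In both models, there is a constant $K$ such that, for all $n$,

$$nR_0-K\le m^*(n,0)\le nR_0.\tag{16}$$

*Proof:* See Section V-B. ∎

In particular, $R_0\ge1$ if and only if there is a $K$ such that $n+K$ source copies convert exactly into $n$ target copies for every $n$. No strict inequality or genericity assumption is needed.

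**Theorem 5.** Suppose that $X_1$ and $X_2$ are non-lattice. Suppose also that $\rho$ is not minimized at $0$, at an endpoint of $\mathcal S$, or, in Model D, at $-1$. Let

$$b(s)=\frac1{2\Lambda_2(s)}\log\frac{\Lambda_1''(s)}{R_0\Lambda_2''(s)},\tag{17}$$

and let $b$ be the largest value of $b(s)$ over the finitely many minimizers of $\rho$. Then, for every $\eta>0$ and all large $n$,

$$\lfloor nR_0-b-\eta\rfloor\le m^*(n,0)\le\lfloor nR_0-b+\eta\rfloor.\tag{18}$$

*Proof:* See Section V-C. ∎

If $R_0$ is irrational, (18) determines the integer $m^*(n,0)$ for all $n$ outside a set of density zero.

### D. An Approximation for All Regimes

In Model D, let $\hat F_{i,\nu}(t)=\Phi(z_{i,\nu}(t))$ for $t\ge0$ and $\hat F_{i,\nu}(t)=e^t\Phi(\bar z_{i,\nu}(-t))$ for $t<0$. Define $\hat\epsilon(\nu,\nu')=\sup_t[\hat F_{1,\nu}(t)-\hat F_{2,\nu'}(t)]$.

**Theorem 6.** In Model D, there is a constant $K$ such that, for all large $n$ and $m$,

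$$\hat\epsilon(n+K,m-K)\le\epsilon^*(n,m)\le\hat\epsilon(n-K,m+K).\tag{19}$$

*Proof:* See Section V-D. ∎

### E. An Example

In Model E, let $a=(\frac12,\frac14,\frac14)$. Let $a'$ have 12 entries equal to $\frac1{16}$ and 16 entries equal to $\frac1{64}$. With $x=2^{-\alpha}$,

$$\sum(a')^\alpha-\Big(\sum a^\alpha\Big)^3=x^3(2x-1)^3.$$

The triple zero at $\alpha=1$ shows that the pair is resonant.

From $a'$ to $a$, the sign of the right side gives $R_0=R=3$. By Theorem 4, $n$ copies of $a'$ convert *exactly* into $3n-O(1)$ copies of $a$. They never convert exactly into $3n$ copies, because entropy is strictly Schur concave.

From $a$ to $a'$, we have $S=\frac16\log2$ and $D_2=\frac92\log2$. For $e^{-\kappa n}\le\epsilon\le n^{-1/2}$, Theorem 1 gives

$$m^*(n,\epsilon)=\frac n3-\frac2{27}\,\ell+O\!\left(1+\frac{\ell^{3/2}}{\sqrt n}\right).$$

## IV. Proofs of Theorems 2 and 3

### A. Uniform Quantile Asymptotics

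We drop the index $i$ in this subsection. Let $B=\max X-\min X$, and let $\mathbb P_s$ be the law obtained by tilting each summand by $e^{sX}$. Put $Y=W_n-n\Lambda'(s)$ and $v^2=n\Lambda''(s)$. The third absolute central moment of a tilted summand is at most $B\Lambda''(s)$. The Berry–Esseen theorem therefore gives, for every $s$ and every interval $J$,

$$|\mathbb P_s[Y\in J]-\mathbb P[vN\in J]|\le2B/v.\tag{20}$$

Integrating over level sets shows that every unimodal $k:\mathbb R\to[0,1]$ satisfies

$$|\mathbb E_sk(Y)-\mathbb Ek(vN)|\le\frac{2B}v,\qquad\mathbb E_sk(Y)\le\frac{2B+\int k}v.\tag{21}$$

**Lemma 2.** Fix $s_0\in(0,1)$. There is a constant $K$ such that, for all large $n$,

$$F_n(t-K)\le\Phi(z_n(t))\le F_n(t+K).\tag{22}$$

This holds for all $t\ge n\Lambda'(-s_0)$ in Model D, and for all $t\le n\Lambda'(s_0)$ in Model E.

*Proof:* See Appendix B. ∎

Lemma 2 is the quantile expansion of [1, Lemma 1], with the whole Cramér series retained and the range extended to the edge of the support. Near the mean, its proof is the Cramér–Petrov argument [21]. A sharp inequality of this type for the binomial law appears in [22].

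### B. Proof of Theorem 2

Write $m=nR+u$, and note that $V_1=RV_2$.

*1) Errors above $n^{-1/2}$.* For $u=O(\sqrt n)$, we have $mV_2/(nV_1)=1+O(n^{-1/2})$. By (9) and (20) with $s=0$,

$$\epsilon^*(n,m)=\left(2\Phi\!\left(\frac{D_2u}{2\sqrt{nV_1}}\right)-1\right)^++O(n^{-1/2}).\tag{23}$$

The smoothing by $\xi$ affects only the remainder. Inverting (23) bounds $m^*$ from above by the first two terms of (14) plus $O(1)$, for every $\epsilon\le\epsilon_0$. It gives the matching lower bound for $\epsilon\ge C_0n^{-1/2}$, where $C_0$ is a constant.

By monotonicity in $\epsilon$, it remains to treat $\epsilon\le n^{-1/2}$. In this range, the second term of (14) is $O(1)$.

*2) The quantile gap.* Put $y=\sqrt{2\ell}$, $L=L_n(\ell)$, and $r=r_n(\ell)$. We choose a small $\beta$, then a large $C$, and then a small $\kappa\le\beta^2/2$. The constants $C_1,C_2,C_3$ below do not depend on these choices. We consider only $|u|\le L+Cr+1$. Since $j\ge2$, we then have $|u|/n\le\sigma+n^{-1/2}$ for small $\kappa$.

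Set $n_1=n$, $n_2=m$, and $Z=\beta\sqrt n$. For $|z|\le2Z$, let $s_i(z)$ be the solution of $n_iI_i(s)=z^2/2$ that has the sign of $z$. Then $\tau_i(z)=n_i\Lambda_i'(s_i(z))$ is the inverse of $z_{i,n_i}$, and

$$s_i(z)=\frac z{\sqrt{nV_1}}\left(1+O\!\left(\frac{|z|}{\sqrt n}+\frac{|u|}n\right)\right),\qquad\tau_i'(z)=\frac z{s_i(z)}\in\left[\tfrac12\sqrt{nV_1},\,2\sqrt{nV_1}\right].\tag{24}$$

By (6), $\tau_i(z)$ is the minimum over $s>0$ of $n_id_i(s)+z^2/(2s)$ if $z>0$. It is the maximum of the same expression over $s<0$ if $z<0$. In both cases the optimum is attained at $s_i(z)$.

Hence $g(z)=\tau_2(z)-\tau_1(z)$ lies between the values of $md_2-nd_1$ at $s_1(z)$ and $s_2(z)$. For some $s$ between these two points,

$$g(z)=d_2(s)\,[u+n(R-\rho(s))],\qquad D_2/2\le d_2(s)\le2D_2.\tag{25}$$

Let $\theta=|z|/\sqrt{nV_1}$. By (12) and (24),

$$\left|n(R-\rho(s))+n\rho_j(\theta\operatorname{sgn}z)^j\right|\le C_1n\theta^j(\theta+\sigma+n^{-1/2}).\tag{26}$$

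At $\theta=\sigma$, the right side of (26) is at most $3C_1r$.

*3) Achievability.* We show that $F_{1,n}(t)-F_{2,m}(t)\le\epsilon$ for every $t$. If $t\le\tau_1(-Z)-K$ or $t\ge\tau_2(Z)+K$, Lemma 2 bounds this difference by $Q(Z)\le\epsilon$.

For the other $t$, let $z=z_{1,n}(t+K)$ and $z'=z_{2,m}(t-K)$. By (25), $|g(\pm Z)|=O(|u|+n\beta^2)$. With (24), this gives $|z|,|z'|\le2Z$ for small $\beta$ and $\kappa$. Lemma 2 and the definition of $g$ yield

$$F_{1,n}(t)-F_{2,m}(t)\le\Phi(z)-\Phi(z'),\qquad\tau_2(z)-\tau_2(z')=g(z)+2K.$$

If $c=0$, then $\rho\ge R$ near $0$. Take $m=\lfloor nR-C\rfloor$. Then (25) gives $g\le-2K$, so $z\le z'$.

If $c>0$, take $m=\lfloor nR-L-Cr\rfloor$ and put $x=z^2-y^2$. The function

$$\theta\mapsto cn\theta^j+C_1n\theta^j(\theta+\sigma+n^{-1/2})$$

is increasing and has derivative $O(n\theta)$. Thus (26) gives

$$u+n(R-\rho(s))\le C_2x^+-(C-3C_1).$$

Given $x_0\ge1$, we can choose $C$ so that $g(z)\le-2K$, and hence $z\le z'$, whenever $x\le x_0$.

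For $x>x_0$, (24) and (25) give $z-z'\le C_3x/\sqrt n$, and we may assume $z'<z$. On $[z',z]$, we have $\varphi\le\exp\{-z^2/2+|z|(z-z')\}$. Choose $\beta\le1/(8C_3)$. Since $e^{-y^2/2}=\epsilon\sqrt n$,

$$\Phi(z)-\Phi(z')\le\frac{C_3x}{\sqrt n}\,e^{-z^2/2+x/4}=C_3xe^{-x/4}\epsilon.$$

This is at most $\epsilon$ if $x_0$ is large enough.

*4) Converse.* Step 1 covers $c=0$, so let $c>0$. Take $m=\lceil nR-L+Cr\rceil$. Choose $z\in\{y,-y\}$ such that $-\rho_j(\sigma\operatorname{sgn}z)^j=c\sigma^j$. By (25) and (26), $g(z)\ge D_2(C-3C_1)/2$.

Put $t=\tau_1(z)+K$ and $z'=z-35/\sqrt n$. For large $C$, (24) gives $\tau_2(z')-K\ge t+1$. For small $\kappa$, we have $\varphi\ge\varphi(y)/e$ on $[z',z]$. Together with Lemma 2, these facts give

$$F_{1,n}(t)\ge\Phi(z),\qquad F_{2,m}(t+1)\le\Phi(z'),\qquad\Phi(z)-\Phi(z')>\frac{5e^{-y^2/2}}{\sqrt n}.\tag{27}$$

Therefore $\epsilon^*(n,m)>5\epsilon$, and $m^*(n,\epsilon)<m$. ∎

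### C. Proof of Theorem 3

The infidelity lies between $\mathrm{TV}^2$ and $2\,\mathrm{TV}$, so

$$m^*(n,\epsilon/2)\le m_F^*(n,\epsilon)\le m^*(n,\sqrt\epsilon).$$

By Theorem 2, this proves the upper bound in (15) and the claim for $c=0$.

Now let $c>0$, and run Step 4 with $\ell=\log\frac1{\epsilon n}$. Suppose that a reachable $\tilde p$ has infidelity at most $\epsilon$ with $p=p_2^m$. Then $h=(\sqrt{\tilde p}-\sqrt p)^2$ satisfies $\sum h\le2\epsilon$. For $0<\eta\le1$, we have pointwise

$$\tilde p\le(1+\eta)p+2h/\eta,\qquad p\le(1+\eta)\tilde p+2h/\eta.$$

Let $\tilde F$ be the function (7) with $\tilde p$ in place of $p$. Reachability implies $F_{1,n}\le\tilde F$ (see Appendix A). Substitute the pointwise bounds into the sums for $F$ and $1-F$, and use $1+\eta\le e$. In both models, this gives

$$\begin{aligned}F_{1,n}(t)&\le(1+\eta)F_{2,m}(t+1)+4\epsilon/\eta,\\1-F_{2,m}(t+1)&\le(1+\eta)(1-F_{1,n}(t))+4\epsilon/\eta.\end{aligned}\tag{28}$$

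Use the first line if $z=-y$ and the second if $z=y$. With the first two bounds in (27), either choice gives

$$\Phi(z)-\Phi(z')\le\eta Q(y)+4\epsilon/\eta.$$

Take $\eta=n^{-1/2}$. Since $\epsilon=e^{-y^2/2}/n$, the right side is at most $4.5\,e^{-y^2/2}/\sqrt n$. This contradicts the last bound in (27). ∎

## V. Proofs of Theorems 4–6

### A. Locating an Obstruction

**Lemma 3.** Suppose that $z_{1,\nu_1}(t_1)>z_{2,\nu_2}(t_2)$, and let $s_1,s_2$ be the corresponding saddlepoints. Then

$$\nu_1d_1(s)-t_1\le\nu_2d_2(s)-t_2\tag{29}$$

holds either at $s=s_1>0$ or at $s=s_2<0$.

*Proof:* Call the two signed roots $z_1$ and $z_2$. If $z_1>0$, then

$$\sup_{s\ge0}s(t_1-\nu_1d_1(s))=\frac{z_1^2}2>\frac{(z_2^+)^2}2=\sup_{s\ge0}s(t_2-\nu_2d_2(s)).$$

Evaluate both expressions at $s_1$, or let $s\to\infty$ if $s_1=\infty$. If $z_1\le0$, then $z_2<z_1\le0$, and the same argument applies with suprema over $s\le0$, evaluated at $s_2$. ∎

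**Lemma 4.** There is a constant $K_0$ with the following property. Let $n$ be large, let $nR_0/2\le m\le2nR_0$, and suppose that $F_{1,n}(t)>F_{2,m}(t)$. Then

$$n\rho(s)\le m+K_0$$

for some $s\in\mathcal S$. This $s$ is either a saddlepoint of the source or the target at a point within $K_0$ of $t$, or, in Model E, $s=1$.

*Proof for Model D:* By (8), exchanging $p_i$ and $q_i$ reduces the case $t<0$ to the case $t\ge0$. Since $\Lambda_i'(-1)<0$, we can choose $s_0\in(0,1)$ with $\Lambda_i'(-s_0)<0$ for both $i$.

For $t\ge0$, Lemma 2 applies at $t\pm K$ and gives $z_{1,n}(t+K)>z_{2,m}(t-K)$. By Lemma 3, $nd_1(s)-md_2(s)\le2K$ at a saddlepoint $s\ge-s_0$. Divide by $d_2(s)\ge d_2(-s_0)>0$.

*Proof for Model E:* Choose $\delta\in(0,\frac12]$ with $I_1(\delta)<R_0I_2(\frac12)/4$. There are three cases.

*Case 1: $t\le n\Lambda_1'(\delta)$ and $t\le m\Lambda_2'(\frac12)$.* Argue as in Model D, with $s_0=\frac34$ and $d_2\ge\min X_2>0$.

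*Case 2: $t\ge n\Lambda_1'(\delta)$.* Let $s\in[\delta,1]$ be the smaller of 1 and the source's saddlepoint at $t$. With $n_1=n$ and $n_2=m$, a change of measure gives

$$1-F_{i,n_i}(t)=e^{n_i\Lambda_i(s)-st}\,\mathbb E_sk(W_{i,n_i}-t),\qquad k(y)=\min\{e^{-sy},e^{(1-s)y}\}.\tag{30}$$

Put $\omega=1/(1+(1-s)\sqrt n)$. We have $k\le1$, and $\int k=1/(s(1-s))$ for $s<1$. By (21), the expectation in (30) is $O(\omega)$ for the target.

For the source, the expectation is at least a constant times $\omega$, as we now show. If $s=1$, it is at least $\mathbb P_1[W_{1,n}\le t]\ge1/3$. If $s<1$, put $w=40B$. Then $k\ge e^{-w}$ on $[-w/(1-s),w]$. By (20), the probability that $Y$ lies in this interval is at least

$$\varphi(1)\min\left\{1,\frac w{(1-s)v}\right\}+\frac{\varphi(1)w-2B}v,$$

which is at least a constant times $\omega$.

Consequently, $F_{1,n}(t)>F_{2,m}(t)$ forces $n\Lambda_1(s)-m\Lambda_2(s)\le O(1)$. Divide by $\Lambda_2(s)\ge\Lambda_2(\delta)>0$.

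*Case 3: $m\Lambda_2'(\frac12)<t<n\Lambda_1'(\delta)$.* Monotonicity in $t$ and (30) give $1-F_{2,m}(t)\le e^{-mI_2(1/2)}$. By monotonicity and the lower bound of Case 2, $1-F_{1,n}(t)$ is at least a constant times $n^{-1/2}e^{-nI_1(\delta)}$. By the choice of $\delta$, this case cannot occur for large $n$. ∎

### B. Proof of Theorem 4

Rényi divergences satisfy data processing, Rényi entropies are Schur concave, and both are additive. Exact conversion therefore implies $m\le n\rho(s)$ for all $s\in\mathcal S$, which is the upper bound.

Now let $m=\lfloor nR_0-K_0-1\rfloor$. Since $\rho\ge R_0$, Lemma 4 shows that $F_{1,n}\le F_{2,m}$ everywhere. By Lemma 1, $\epsilon^*(n,m)=0$. Enlarging the constant covers small $n$. ∎

### C. Proof of Theorem 5

We use the following strong LD theorem [23], [24]. Let $X$ be non-lattice with finite range, and let $t_n/n\to\Lambda'(s)$ with $s>0$. Then

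$$\mathbb P[W_n\ge t_n]=(1+o(1))\frac{e^{-z_n(t_n)^2/2}}{s\sqrt{2\pi n\Lambda''(s)}}.\tag{31}$$

The same formula holds with a strict inequality. For $s<0$, it holds for the lower tail, with $|s|$ in place of $s$.

Let $m=nR_0-u_n$ with $u_n$ bounded, and let $s^*$ minimize $\rho$. Then $\Lambda_1'(s^*)=R_0\Lambda_2'(s^*)$. Suppose that $t_n/n\to\Lambda_1'(s^*)$, so that the two saddlepoints $s_1,s_2$ at $t_n$ tend to $s^*$. Write $F_i$ and $z_i$ for the values of (7) and (6) at $t_n$, and define

$$\mu_i=\begin{cases}1-F_i&\text{if }s^*>0,\\e^{t_n}-F_i&\text{if }s^*<-1\text{ in Model D,}\\F_i&\text{otherwise.}\end{cases}$$

By (7), $\mu_i$ is a sum or difference of a tail under $p_i$ and a weighted tail under $q_i$. In Model E, $q_i$ is the uniform distribution. Applying (31) to both tails gives

$$\mu_i=(1+o(1))\frac{e^{-z_i^2/2}}{|s^*(1\pm s^*)|\sqrt{2\pi n_i\Lambda_i''(s^*)}},$$

with $+$ in Model D and $-$ in Model E.

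In each case, $F_1\le F_2$ holds if and only if $\log(\mu_1/\mu_2)$ is zero or has the sign of $\Lambda_2(s^*)$. Equivalently,

$$\Theta_n:=\frac{\log(\mu_1/\mu_2)}{\Lambda_2(s^*)}=\frac{z_2^2-z_1^2}{2\Lambda_2(s^*)}-b(s^*)+o(1)\tag{32}$$

is nonnegative. By (6), $(z_2^2-z_1^2)/2$ lies between the values at $s_1$ and $s_2$ of

$$n\Lambda_1(s)-m\Lambda_2(s)=\Lambda_2(s)\,[u_n+n(\rho(s)-R_0)].$$

Since $\rho\ge R_0$, we obtain $\Theta_n\ge u_n-b(s^*)-o(1)$. For the particular choice $t_n=n\Lambda_1'(s^*)$, both saddlepoints equal $s^*+O(1/n)$, and so $\Theta_n=u_n-b(s^*)+o(1)$.

*Converse.* Let $m=\lfloor nR_0-b+\eta\rfloor+1$, so that $u_n<b-\eta$. Choose $s^*$ with $b(s^*)=b$, and take $t_n=n\Lambda_1'(s^*)$. Then $\Theta_n<0$ for large $n$, so exact conversion fails.

*Achievability.* Let $m=\lfloor nR_0-b-\eta\rfloor$. Suppose that $F_{1,n}(t_n)>F_{2,m}(t_n)$ along a subsequence. The points supplied by Lemma 4 satisfy $\rho(s)\le R_0+O(1/n)$. Along a further subsequence, they converge to a minimizer $s^*$. The hypotheses on $\rho$ imply that they are finite saddlepoints, so $t_n/n\to\Lambda_1'(s^*)$. Then $\Theta_n\ge\eta-o(1)>0$, a contradiction. ∎

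### D. Proof of Theorem 6

Choose $s_0$ as in the proof of Lemma 4. Let $K_1$ be the constant in Lemma 2, and take $K>K_1/d_i(-s_0)$. For $t\ge0$, apply Lemma 3 with the same random variable on both sides. It gives

$$z_{i,n+K}(t)\le z_{i,n}(t-K_1),\qquad z_{i,n}(t+K_1)\le z_{i,n-K}(t),$$

because a failure of either inequality would imply $Kd_i(s)\le K_1$ for some $s\ge-s_0$. Lemma 2 now yields

$$\hat F_{i,n+K}(t)\le F_{i,n}(t)\le\hat F_{i,n-K}(t).$$

By (8), the same bounds hold for $t<0$ once $K$ is large enough for the exchanged pairs as well. Substitution in (9) proves (19). ∎

## VI. Conclusion

At resonance, the loss in resource conversion is determined by the conversion skewness, whose sign selects the direction in which the loss is bounded. At zero error, the Rényi bound is achievable up to a constant number of copies. Both facts follow from approximating the quantiles of the information density with bounded error across all deviation regimes.

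We leave open the logarithmic gap in (15) and the constant in (18) for lattice pairs. Our proofs also do not cover non-commuting states or experiments with more than two hypotheses.

## Appendix A: Proof of Lemma 1

Let $E_\gamma(p,q)=\sum(p-\gamma q)^+$, where $q\equiv1$ in Model E. We use the theorems of Blackwell [2] and of Hardy, Littlewood, and Pólya [25]. They state that $\tilde p$ is reachable if and only if, for all $\gamma\ge0$,

- $E_\gamma(\tilde p,q_2^m)\le E_\gamma(p_1^n,q_1^n)$ in Model D;
- $E_\gamma(\tilde p,1)\ge E_\gamma(p_1^n,1)$ in Model E.

Both conditions say that $\tilde F\ge F_{1,n}$. Since $E_\gamma$ is 1-Lipschitz in total variation, $\epsilon^*$ is at least the right side of (9). Call that right side $\epsilon$, and write $p=p_2^m$ and $q=q_2^m$. It remains to construct a reachable $\tilde p$ within $\epsilon$ of $p$.

*Model D.* If $\epsilon\ge\mathrm{TV}(p,q)$, take $\tilde p=q$. Otherwise, choose $\gamma_-<1<\gamma_+$ with

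$$\sum(p-\gamma_+q)^+=\sum(\gamma_-q-p)^+=\epsilon,$$

and clip $p$ to $[\gamma_-q,\gamma_+q]$. Then $E_\gamma(\tilde p,q)$ equals $1-\gamma$ below $\gamma_-$, equals $E_\gamma(p,q)-\epsilon$ on $[\gamma_-,\gamma_+]$, and equals $0$ above $\gamma_+$. Each of these values is at most $E_\gamma(p_1^n,q_1^n)$.

*Model E.* The sum of the $k$ largest entries of a distribution is $\min_{\gamma\ge0}\{k\gamma+E_\gamma\}$. These partial sums for $p_1^n$ therefore exceed those for $p$ by at most $\epsilon$. Move mass $\min\{\epsilon,1-\max p\}$ from the smallest entries of $p$ to its largest entry. The result majorizes $p_1^n$. ∎

## Appendix B: Proof of Lemma 2

We prove the claim for $F_n(t)=\mathbb P[W_n-\xi\le t]$ and any nonconstant $X$ with finite range. Model E follows by replacing $X$ with $-X$.

The claim is immediate for $t>n\max X$, and it follows by a limit from the left at $t=n\max X$. So let $t=n\Lambda'(s)$ with $s\ge-s_0$, and put $z=z_n(t)$. Define

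$$(\mu,\,k_s(y))=\begin{cases}\big(1-F_n,\ e^{-sy}(1-e^{-y})^+\big)&s\ge0,\\\big(F_n,\ e^{-sy}\min\{1,e^{-y}\}\big)&s<0.\end{cases}$$

The kernel $k_s$ is unimodal and at most 1. For $s\ne0$, its integral is $1/(|s|(1+s))$. A change of measure gives, for every real $a$,

$$\mu(t+a)=e^{-z^2/2}e^{-sa}\,\mathbb E_sk_s(Y-a).\tag{33}$$

*1) Small tilts.* Let $|s|\le1/2$ and $|sa|\le1$. For $x\ge0$, define

$$M(x)=\mathbb E[e^{-xN}1\{N>0\}]=e^{x^2/2}Q(x).$$

Since $|M'(x)|\le x^{-2}$ and $|z|=|s|v(1+O(s))$, we have $M(|z|)-M(|s|v)=O(1/v)$.

Replace $Y$ by $vN$ in (33), using (21). The Gaussian expectation, multiplied by $e^{-sa}$, equals $\mathbb E[e^{-svN}1\{vN>a+\xi\}]$ for $s\ge0$ and $\mathbb E[e^{-svN}1\{vN\le a+\xi\}]$ for $s<0$. In both cases,

$$v\,e^{z^2/2}\,[F_n(t+a)-\Phi(z)]=\mathbb E\int_0^{a+\xi}e^{-sy}\varphi(y/v)\,dy+\vartheta,\tag{34}$$

where $|\vartheta|\le A$ for a constant $A$ that does not depend on $a$.

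For fixed $a$, dominated convergence shows that the expectation in (34) tends to $(a+1)/\sqrt{2\pi}$ as $s\to0$ and $v\to\infty$. Take $a=\pm K_1$ with $K_1=1+\sqrt{2\pi}(A+1)$. Then there is $\delta>0$ such that (22) holds with $K_1$ for all $|s|\le\delta$ and all large $n$.

*2) Tilts with $|s|\ge\delta$.* Let $\iota=\operatorname{sgn}s$. We must show that

$$\mu(t+\iota K)\le Q(|z|)\le\mu(t-\iota K).$$

Because $X$ has finite range, $z^2/(2n)=I(s)$ is bounded above. It is also bounded away from zero. Hence $Q(|z|)$ is within constant factors of $n^{-1/2}e^{-z^2/2}$.

For the first inequality, $|\Lambda'''|\le B\Lambda''$ implies $v^2\ge n\Lambda''(0)e^{-B|s|}$. By (21) and (33),

$$\mu(t+\iota K)=O\!\left(n^{-1/2}e^{-z^2/2}e^{-|s|(K-B/2)}\right).$$

This is at most $Q(|z|)$ for large $K$.

For the second inequality, let $w=40B$. For every tilt,

$$\mathbb P_s[|Y|\le w]\ge\frac1{2\sqrt n}.$$

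If $v\le w/2$, this follows from Chebyshev's inequality. Otherwise, (20) bounds the probability from below by $(2w\varphi(2)-2B)/v\ge2B/v$, and $v\le B\sqrt n$.

Now put $t'=t-\iota K_2$, with saddlepoint $s'$ and signed root $z'$. For fixed $K_2>w$ and large $n$, the point $s'$ has sign $\iota$ and satisfies $|s'|\ge\delta/2$. By (6), $z^2/2\ge z'^2/2+|s'|K_2$. Therefore

$$\mu(t'-\iota(w+1))\ge\frac12\,\mathbb P[|W_n-t'|\le w]\ge\frac{e^{-z'^2/2-|s'|w}}{4\sqrt n}\ge\frac{e^{-z^2/2}\,e^{\delta(K_2-w)/2}}{4\sqrt n}.$$

For large $K_2$, this exceeds $Q(|z|)$. Since $F_n$ is monotone, a single large $K$ works in all cases. ∎
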